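\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\dd{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}

\title[Decay of annihilating screw dislocations]{Decay of annihilating screw dislocations at positive temperature: an optimal bound on the surviving density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Screw dislocations of both signs are considered on a flat torus of side $L$. They move under their unregularised logarithmic interaction and thermal noise, and annihilate when they collide. At every positive temperature, the expected density at time $t$ is shown to be at most $C/t$, with $C$ independent of $L$, of the initial number of dislocations and of their positions. This bound is optimal, and all dislocations disappear within an expected time of order $L^2$. The proof combines a separation estimate for close pairs with an entropy inequality.
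\end{abstract}

\tableofcontents

\section{Introduction}

Screw dislocations of opposite sign attract one another and disappear in pairs when they meet. The same mechanism removes vortices from a quenched planar magnet, and the basic quantitative question is how fast the density of defects decays. If two species merely diffuse and annihilate on contact, the answer in two dimensions is $t^{-1/2}$, because fluctuations of the initial charge make the species segregate. This was predicted by Toussaint and Wilczek \cite{TW} and proved on the lattice by Bramson and Lebowitz \cite{BL}. A logarithmic interaction opposes segregation, and non-rigorous arguments suggest that it restores the decay $t^{-1}$; see \cite{GRC,IK} and, for the XY model, \cite{YPKH}.

We know of no proof, for the two-dimensional particle system, of a decay estimate which is uniform in the size of the system. Hudson and Morandotti \cite{HM} estimated the collision time of a pair which is well separated from the other dislocations. Many-particle limits have been obtained with annihilation in one dimension \cite{vMPP}, and without it in two dimensions \cite{GvMPS,vMPS}; there the coupling tends to zero as the number of particles grows. Van Meurs and Tardy \cite{vMT} proved well-posedness, in the plane, of the stochastic dynamics with annihilation. The method of Kohn and Otto \cite{KO} gives bounds in the opposite direction: it limits the speed of coarsening, but cannot show that coarsening takes place. Here we prove, at fixed coupling, that
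\begin{itemize}
\item[(i)] the density is $O(1/t)$, uniformly over all neutral initial configurations;
\item[(ii)] the expected extinction time is at most proportional to the area;
\item[(iii)] the estimate in (i) cannot be improved.
\end{itemize}

\subsection{Renormalised energy and thermal motion}
Let $\T_L=\mathbb R^2/(L\mathbb Z)^2$, let $g$ solve $-\Delta g=\delta_0-L^{-2}$ on $\T_L$, and put $K:=-\nabla g$. A \emph{configuration} consists of distinct points $z_1,\dots,z_n\in\T_L$ with Burgers moduli $b_j\in\{-1,+1\}$ such that $\sum_jb_j=0$. Its renormalised energy is $\sum_{i<j}b_ib_jg(z_i-z_j)$. At temperature $\nu>0$ the dislocations move according to
\begin{equation}\label{sde}
\mathrm dz_i=V_i\dd t+\sqrt{2\nu}\dd\beta_i,\qquad V_i:=\sum_{j\ne i}b_ib_jK(z_i-z_j),
\end{equation}
where $V_i$ is the Peach--Koehler force and the $\beta_i$ are independent planar Brownian motions. Two dislocations of opposite sign are removed when they collide. Almost surely no other kind of collision occurs (Lemma \ref{approx}), so this defines a Markov process for all times. We write $n(t)$ for the number of dislocations at time $t$.

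\subsection{Aims}
In Theorem \ref{main} we show that, for every initial configuration,
\[
\frac{\E\,n(t)}{L^2}\le\frac Ct\,e^{-ct/L^2}\qquad\text{for all }t>0,
\]
where $C,c>0$ depend only on $\nu$. In Proposition \ref{sharp} we show that the supremum of the left-hand side over initial configurations is at least $1/(300t)$ for $t\le L^2/100$.

Our starting point is the idea behind \cite[Theorem 3.4]{HM}. If two dislocations are at distance $r$ and the others are at distance $\sigma\gg r$, then $r^2$ changes at the universal rate $\pm2/\pi$, up to a scale-invariant error. We adapt this in two ways. First, we apply it to pairs of the \emph{same} sign, since a large far field tears an opposite pair apart but only translates a like pair. Second, we sum over all close pairs, each at its own length scale, and control the error in mean square, which removes its dependence on $n$. The outcome, Proposition \ref{pairs}, is that close like pairs are depleted at a definite rate. The law of the system therefore cannot be locally uniform, so the noise dissipates entropy. Annihilation can replace only a limited amount of this entropy, and the number of dislocations must fall.

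Several other tools are borrowed. Entropy and Fisher information were used for singular planar particle systems in \cite{FHM}. Lemma \ref{dyson} is in the spirit of Dyson's nearest-neighbour argument for the Bose gas \cite{D,LY}, and smearing charges at the scale of their neighbours is a familiar device for Coulomb systems \cite{S}. The removal rate in Section \ref{sec:reg} corresponds to Langevin's classical recombination constant.

Section \ref{prelim} contains estimates on configurations and their laws, and Section \ref{results} the main results. In Section \ref{examples} these are tested against two explicit cases, and Section \ref{concl} discusses what remains open. The construction of the process is given in Appendix \ref{app}.

\section{Preliminaries and estimates of interaction fields}\label{prelim}

The scaling $(z,t)\mapsto(z/L,t/L^2)$ leaves $\nu$ unchanged, so in all proofs we take $L=1$. Until Section \ref{sec:decay}, $C$ and $c$ denote absolute positive constants, and further dependence is shown by subscripts.

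Fix a radial probability density $\eta\in C_c^\infty(B_1(0))$, and set $\eta_s:=s^{-2}\eta(\cdot/s)$ and $K^s:=\eta_s*K$. Near the origin $K(x)$ differs from $x/(2\pi|x|^2)$ by a harmonic field. By Newton's theorem, for $s\le1/50$,
\begin{equation}\label{newton}
K(x)-K^s(x)=\frac{x}{2\pi|x|^2}\int_{|y|>|x|}\eta_s(y)\dd y=-\nabla\gamma_s(x),\qquad
0\le\gamma_s(x)\le\frac1{2\pi}\log_+\frac s{|x|}.
\end{equation}

\subsection{Estimates on local length scales}
Let $\sigma_0:=1/100$. Given a configuration, let $d^\pm(x)$ be the minimum of $\sigma_0$ and the distance from $x$ to the third nearest dislocation of sign $\pm$. These functions are $1$-Lipschitz. Let $r_j\le\sigma_j$ be the distances from $z_j$ to the nearest and second nearest other dislocation of the same sign, both truncated at $\sigma_0$. Thus $\sigma_j=d^{b_j}(z_j)$. We denote by $D_j$ the closed disc of centre $z_j$ and radius $\sigma_j$, and define
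\[
\cS:=\sum_j\sigma_j^{-2},\qquad\Lambda:=\sum_j\sigma_j^{-1/2}r_j^{-3/2},\qquad\text{so that}\quad n\le\cS\le\Lambda .
\]

\begin{lemma}\label{geom}
Every configuration has the following properties.
\begin{enumerate}
\item No point lies in more than $C$ of the discs $D_j$. A disc of radius $R$ contains at most $C$ dislocations with $\sigma_j\ge R/4$.
\item $\sum_jd^\pm(z_j)^{-2}\le C\cS$, where the sum runs over all dislocations.
\item If $\T_1$ is divided into squares $Q$ of side $\ell$, containing $n_Q$ dislocations, then $\sum_Qn_Q^2\le C\ell^2\cS+Cn$. In particular $n^2\le C\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that three like dislocations, distinct from $x$, have discs containing $x$ and lie in one sector of opening $\pi/4$ with vertex $x$. The one farthest from $x$ is strictly closer to the other two than to $x$, which contradicts the definition of $\sigma_j$. This proves the first part of (1), and the second follows by comparing areas.

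For (2), consider $d^+$. Positive dislocations, and negative ones with $d^+(z_l)\ge\sigma_l$, contribute at most $\cS$. Assign each remaining $z_l$ to the nearest positive dislocation $z_j$. Then $|z_j-z_l|\le d^+(z_l)$, and hence $\sigma_j\le2d^+(z_l)$. Those assigned to $z_j$ with $R/2<d^+(z_l)\le R$ lie within distance $R$ of $z_j$ and have $\sigma_l>R/2$, so there are at most $C$ of them. Summing over dyadic $R\ge\sigma_j/2$ gives $C\sigma_j^{-2}$.

Finally, (1) gives $\sum_{z_j\in Q}(\sigma_j\wedge\ell)^2\le C\ell^2$. The Cauchy--Schwarz inequality then yields $n_Q^2\le C\ell^2\sum_{z_j\in Q}(\sigma_j^{-2}+\ell^{-2})$, which is (3).
\end{proof}

\subsection{Estimates on the far field}
The field which acts near $z_j$ at scales larger than $\sigma_j$ is
\[
E_j:=\sum_lb_lK^{\sigma_j/4}(\cdot-z_l).
\]
It may be very large, but its gradient is controlled in mean square.

\begin{lemma}\label{field}
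There are numbers $M_j\ge\sigma_j^{-2}$ such that
\begin{enumerate}
\item $\sum_j\sigma_j^2M_j^2\le C\cS$;
\item $B_R(z_j)$ contains at most $CR^2M_j$ dislocations when $\sigma_j\le R\le1/10$;
\item $|\nabla E_j|\le CM_j$ on $D_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f:=\sum_l\eta_{\sigma_l}(\cdot-z_l)$ and $\tilde E:=\sum_lb_lK^{\sigma_l}(\cdot-z_l)$. Plancherel's identity and Lemma \ref{geom}(1) give $\|\nabla\tilde E\|_2^2\le\|f\|_2^2\le C\cS$. Regarding these functions as periodic on $\mathbb R^2$, define
\[
M_j:=\sup_{R\ge\sigma_j}R^{-2}\int_{B_R(z_j)}\big(f+|\nabla\tilde E|\big)\ge\sigma_j^{-2}.
\]
At every point of $D_j$, the Hardy--Littlewood maximal function of $f+|\nabla\tilde E|$ is at least $cM_j$. Since the discs have bounded overlap, (1) follows from the $L^2$ maximal inequality.

In $B_R(z_j)$ there are at most $\int_{B_{2R}(z_j)}f\le4R^2M_j$ dislocations with $\sigma_l\le R$, and at most $C\le CR^2M_j$ others. This proves (2).

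For (3), let $s=\sigma_j/4$ and $x\in D_j$, and write
\[
E_j=\eta_s*\tilde E+\sum_lb_l\big(K^s-\eta_s*K^{\sigma_l}\big)(\cdot-z_l).
\]
The gradient of the first term at $x$ is at most $CM_j$. By Newton's theorem, the $l$-th summand vanishes unless $|x-z_l|\le s+\sigma_l$, and its gradient is at most $C(s+|x-z_l|)^{-2}$. The summands with $|x-z_l|\le2s$ contribute at most $CM_j$, by (2). The other nonzero summands have $\sigma_l\ge|x-z_l|/2$, so at most $C$ of the corresponding points lie in each dyadic annulus about $x$. They contribute at most $Cs^{-2}\le CM_j$.
\end{proof}

\subsection{Estimates involving the Fisher information}
We describe a random configuration by densities $F=(F_m)_{0\le m\le m_0}$. Here $F_m$ is a function of $m$ positive and $m$ negative positions, symmetric in each group, and
\[
\E\,\varphi=\sum_m\frac1{(m!)^2}\int_{\T_1^{2m}}\varphi\,F_m .
\]
We call the law \emph{smooth} if every $F_m$ is smooth and strictly positive. Its entropy and Fisher information are
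\[
H:=\E\log F,\qquad I:=\E|\nabla\log F|^2=4\sum_m\frac1{(m!)^2}\int|\nabla\sqrt{F_m}|^2 .
\]
Given $\theta\in(0,1/4)$, we call $j$ \emph{active} if $r_j<\theta\sigma_j$, and we set
\[
G:=\sum_{j\text{ active}}(\theta\sigma_j)^{-2}.
\]
Let $\rho^\pm(x)$ be the distance from $x$ to the nearest dislocation of sign $\pm$.

\begin{lemma}\label{dyson}
For every smooth law,
\begin{gather}
\E\Lambda\le C\,\E G+C_\theta I+C\,\E n,\label{dy1}\\
\E\sum_{l:\,b_l=\mp1}\frac1{\rho^\pm(z_l)\,d^\pm(z_l)}\le C(I+\E\cS).\label{dy2}
\end{gather}
\end{lemma}

\begin{proof}
For $u\in H^1(B_\sigma(0))$ and $0<\theta\le1$ we have
\begin{equation}\label{disc}
\sigma^{-1/2}\int_{B_\sigma}\frac{u^2}{|x|^{3/2}}\le C_\theta\int_{B_\sigma}|\nabla u|^2+\frac C{\theta^2\sigma^2}\int_{B_{\theta\sigma}}u^2 .
\end{equation}
To see this, scale to $\sigma=1$ and let $\bar u$ be the mean of $u$ over $B_\theta$. Then $|x|^{-3/2}\in L^{5/4}$, $\|u-\bar u\|_{10}\le C_\theta\|\nabla u\|_2$, and $\pi\theta^2\bar u^2\le\int_{B_\theta}u^2$.

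Fix like dislocations $i\ne j$ and freeze all variables except $z_i$. Let $\sigma$ be the distance from $z_j$ to the nearest like dislocation other than $z_i$, truncated at $\sigma_0$. For $z_i\in B_\sigma(z_j)$ we have $r_j=|z_i-z_j|$ and $\sigma_j=\sigma$. Apply \eqref{disc} to $\sqrt F$ on this disc, integrate in the other variables, and sum over $i$ and $j$. By Lemma \ref{geom}(1), the gradient terms add up to at most $C_\theta I$, and the last terms give $C\,\E G$. The left-hand sides account for every term of $\Lambda$ with $r_j<\sigma_j$. Almost surely the remaining terms equal $\sigma_0^{-2}$, so \eqref{dy1} follows.

For \eqref{dy2}, take the upper signs. If $\rho^+(y)<d^+(y)/4$, then the positive dislocation $z_p$ nearest to $y$ has $\frac34d^+(y)\le\sigma_p\le\frac54d^+(y)$. Hence, for every $y$,
\[
\frac1{\rho^+(y)d^+(y)}\le\frac4{d^+(y)^2}+C\sum_{p:\,b_p=1}\frac{\mathbf 1_{D_p}(y)}{\sigma_p^{1/2}|y-z_p|^{3/2}} .
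\]
Put $y=z_l$ and apply \eqref{disc} with $\theta=1$, in the variable $z_l$, on each $D_p$. These discs do not depend on $z_l$, have bounded overlap, and satisfy $d^+\le2\sigma_p$ on $D_p$. So the left-hand side of \eqref{dy2} is at most $CI+C\,\E\sum_ld^+(z_l)^{-2}$, and Lemma \ref{geom}(2) completes the proof.
\end{proof}

\begin{lemma}\label{entbounds}
For every smooth law, every $t>0$ and every $\ell$ with $1/\ell\in\mathbb N$,
\begin{equation}\label{ent}
H+\E n\log t\ge-\frac2t,\qquad H+\E n\log\ell^2\le C\ell^2(I+\E\cS)+C\,\E n .
\end{equation}
\end{lemma}

\begin{proof}
The densities $P_m:=e^{-2/t}t^{-2m}$ have total mass at most one. Therefore $\E\log F\ge\E\log P$, which is the first bound.

Divide $\T_1$ into squares $Q$ of side $\ell$, and thereby $\T_1^{2m}$ into cubes. On each cube, the dimension-free logarithmic Sobolev inequality for the uniform measure \cite{BGL} reads
\[
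\int F\log F\le\int F\log\bar F+C\ell^2\int\frac{|\nabla F|^2}F ,
\]
where $\bar F$ is the mean of $F$ over the cube. Let $n_Q^\pm$ be the occupation numbers determined by the cube. By symmetry, they occur with probability $\bar F\ell^{2n}/\prod_Qn_Q^+!\,n_Q^-!$, which is at most one. Thus $\log\bar F+n\log\ell^2\le\sum_Qn_Q^2$. Summing over the cubes and using Lemma \ref{geom}(3) gives the second bound.
\end{proof}

\subsection{A regularised process}\label{sec:reg}
To differentiate the entropy we use the following approximation. For $0<a<\sigma_0$, replace $K$ by $K^a$ in \eqref{sde}, call the resulting drift $V^a$, and remove each opposite pair $\{i,j\}$ at rate $2\eta_a(z_i-z_j)$. Let $\kappa$ be the total removal rate. Since $\Div K^a=\eta_a-1$ and $\sum_{i\ne j}b_ib_j=-n$,
\begin{equation}\label{div}
\Div V^a=n-\kappa+2\sum_{i<j,\ b_i=b_j}\eta_a(z_i-z_j)\ge n-\kappa .
\end{equation}
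The densities of this process satisfy
\begin{equation}\label{fp}
\partial_tF_m=\nu\Delta F_m-\Div(V^aF_m)-\kappa F_m+2\iint\eta_a(x-y)F_{m+1}(\,\cdot\,,x,y)\dd x\dd y ,
\end{equation}
where $x$ is an additional positive position, $y$ an additional negative one, and $F_{m_0+1}=0$. Smooth laws remain smooth. By \eqref{div} and the maximum principle,
\begin{equation}\label{sup}
\|F_m(t)\|_\infty\le\|F_m(0)\|_\infty+2\int_0^t\|F_{m+1}(s)\|_\infty\dd s ,
\end{equation}
so the densities are bounded independently of $a$ on bounded time intervals. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{approx}
For every initial configuration, each collision in \eqref{sde} almost surely involves exactly two dislocations, of opposite sign. As $a\to0$, the number $n^a(t)$ of dislocations in the regularised process converges in law to $n(t)$, for all but countably many $t$.
\end{lemma}

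\section{Main results}\label{results}

We first show that close like pairs separate, then bound the entropy produced by annihilation, and finally combine the two estimates.

\subsection{Close pairs of the same sign separate}
We count close pairs by means of the function
\[
W:=\sum_jw_j,\qquad w_j:=\Big(1-\frac{r_j^2}{\theta^2\sigma_j^2}\Big)_+ .
\]
For almost every configuration and every active $j$, the function $w_j$ depends locally on three points. These are $z_j$, its nearest like neighbour $z_i$, and its second nearest like neighbour $z_k$. If $\sigma_j=\sigma_0$, then $z_k$ does not enter, and terms involving $k$ are to be omitted below. We have
\begin{equation}\label{grad}
\nabla_iw_j=-\frac{2(z_i-z_j)}{\theta^2\sigma_j^2},\qquad
|\nabla_kw_j|=\frac{2r_j^2}{\theta^2\sigma_j^3},\qquad
\nabla_jw_j=-\nabla_iw_j-\nabla_kw_j .
\end{equation}
By Lemma \ref{geom}(1), each dislocation enters at most $C$ of the $w_j$. Consequently
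\begin{equation}\label{Wprop}
0\le W\le n,\qquad|\nabla W|^2\le C_\theta\cS ,
\end{equation}
and the removal of a pair changes $W$ by at most $C$. Moreover $W\in W^{1,3}(\T_1^{2m})$, because $W$ is bounded and is locally Lipschitz away from the set of triple collisions. This set has codimension four, and $\cS^{1/2}\in L^q$ for all $q<4$. Note also that $V\in L^{3/2}$.

\begin{proposition}\label{pairs}
There is an absolute constant $\theta\in(0,1/4)$ such that, for every smooth law,
\[
\E[V\cdot\nabla W]\le-c\,\E\cS+C(I+\E n).
\]
\end{proposition}

The force on each close pair is split into a far field and the contributions of nearby like and unlike dislocations. The first two parts are estimated pointwise, following \cite{HM}. The third is a divergence in the positions of the unlike dislocations, and is absorbed by the Fisher information.

\begin{proof}
Let $j$ be active and positive; the negative case is symmetric. Put $s=\sigma_j/4$. For $p\in\{i,j,k\}$, formula \eqref{newton} and $K^s(0)=0$ give
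\[
V_p=E_j(z_p)-\sum_{l\ne p,\ b_l=1}\nabla\gamma_s(z_p-z_l)+\sum_{b_l=-1}\nabla\gamma_s(z_p-z_l).
\]
Accordingly, we split
\[
V\cdot\nabla w_j=\nabla_iw_j\cdot(V_i-V_j)+\nabla_kw_j\cdot(V_k-V_j)=T_j^1+T_j^2+T_j^3 .
\]
By \eqref{grad} and Lemma \ref{field}(3),
\begin{equation}\label{T1}
|T_j^1|\le4\sup_{D_j}|\nabla E_j|\le CM_j .
\end{equation}

We turn to $T_j^2$. No other like dislocation lies within distance $s$ of $z_i$ or $z_j$. By \eqref{newton} and \eqref{grad}, the mutual force of these two contributes at most
\[
-\frac2{\pi\theta^2\sigma_j^2}(1-C\theta^2)+\frac{2r_j^2}{\theta^2\sigma_j^3}\cdot\frac1{2\pi r_j}\le-\frac1{2\theta^2\sigma_j^2},
\]
provided $\theta$ is small. The rest of $T_j^2$ is at most $\sigma_j^{-1}\sum_l|z_k-z_l|^{-1}$, where the sum runs over like dislocations $l\ne k$ within distance $s$ of $z_k$. We divide it into three parts.
\begin{itemize}
\item The terms with $|z_k-z_l|\ge\theta^{1/2}\sigma_j$ give at most $C\theta^{-1/2}M_j$, by Lemma \ref{field}(2) applied to $B_{2\sigma_j}(z_j)$.
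\item The terms with $\sigma_k\le|z_k-z_l|<\theta^{1/2}\sigma_j$ give at most $C\theta^{1/2}M_k$, by the same lemma applied to dyadic discs about $z_k$.
\item At most one term remains, and for it $|z_k-z_l|=r_k<\theta^{1/2}\sigma_j$. Since $\sigma_k\le2\sigma_j$, this term is at most $C\theta^{1/4}\sigma_k^{-1/2}r_k^{-3/2}$.
\end{itemize}
Now sum over all active $j$, recalling that each $k$ occurs at most $C$ times. Lemma \ref{field}(1) and the Cauchy--Schwarz inequality give
\[
\sum_{j\text{ active}}M_j\le C\theta\,(G\cS)^{1/2},\qquad\sum_kM_k\le C\cS .
\]
Together with \eqref{T1} and $\cS\le\Lambda$, this yields
\[
\sum_j(T_j^1+T_j^2)\le-\frac G2+C\theta^{1/2}(G\cS)^{1/2}+C\theta^{1/4}\Lambda\le-\frac G4+C\theta^{1/4}\Lambda .
\]
The constant multiplying $\E G$ in \eqref{dy1} does not depend on $\theta$. We may therefore fix $\theta$ so small that
\begin{equation}\label{T12}
\E\sum_j(T_j^1+T_j^2)\le-c\,\E\Lambda+C(I+\E n).
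\end{equation}

It remains to estimate $T_j^3$. Define
\[
A(y):=\sum_{j\text{ active},\ b_j=1}\ \sum_{p\in\{i,j,k\}}\gamma_{\sigma_j/4}(z_p-y)\,\nabla_pw_j .
\]
This vector field belongs to $W^{1,1}(\T_1)$ and depends only on the positive dislocations. Moreover $\sum_{b_j=1}T_j^3=-\sum_{b_l=-1}(\Div A)(z_l)$. Integrating by parts in each negative position,
\[
\E\sum_{b_j=1}T_j^3=\E\sum_{b_l=-1}A(z_l)\cdot\nabla_l\log F\le I^{1/2}\Big(\E\sum_{b_l=-1}|A(z_l)|^2\Big)^{1/2}.
\]
By \eqref{newton} and \eqref{grad}, the contribution of $j$ to $|A(y)|$ is at most $C(\sigma_j\rho^+(y))^{-1/2}$, and it vanishes unless $|y-z_j|\le2\sigma_j$. In that case $\sigma_j\ge d^+(y)/3$. By Lemma \ref{geom}(1), at most $C$ such indices have $\sigma_j$ in a given dyadic interval. Hence $|A|^2\le C/(\rho^+d^+)$, and \eqref{dy2} gives
\[
\E\sum_jT_j^3\le CI^{1/2}(I+\E\cS)^{1/2}.
\]
Adding this to \eqref{T12} and applying Young's inequality proves the proposition.
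\end{proof}

\subsection{Entropy produced by annihilation}
For the regularised process, let $\cR:=\E\kappa$, so that $\frac{\mathrm d}{\mathrm dt}\E n=-2\cR$.

\begin{lemma}\label{prod}
Along the regularised process with a smooth initial law,
\[
\frac{\mathrm d}{\mathrm dt}\big(H+\E n\log t\big)\le-\nu I-\E n+\frac{\E n}t+\frac2{t^2}.
\]
\end{lemma}

\begin{proof}
Multiply \eqref{fp} by $\log F_m$, integrate, and sum over $m$ with weights $(m!)^{-2}$. This gives
\[
\dot H=-\nu I-\E\Div V^a+\E\sum_{\text{opp}}2\eta_a(z_i-z_j)\log\frac{F_{m-1}}{F_m},
\]
where the sum runs over opposite pairs and $F_{m-1}$ is evaluated with that pair deleted. We use \eqref{div} and then the inequality $1+\log u\le u$:
\[
\dot H-2\cR\log t+\nu I+\E n\le\E\sum_{\text{opp}}2\eta_a\Big(1+\log\frac{F_{m-1}}{t^2F_m}\Big)
\le\frac2{t^2}\sum_{m\ge1}\frac{m^2}{(m!)^2}\int F_{m-1}\le\frac2{t^2}.
\]
Since $\frac{\mathrm d}{\mathrm dt}(\E n\log t)=-2\cR\log t+\E n/t$, the lemma follows.
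\end{proof}

\subsection{Decay of the number of dislocations}\label{sec:decay}
From now on constants may depend on $\nu$.

\begin{theorem}\label{main}
For every $\nu>0$ there are $C,c>0$ with the following property. For every $L>0$ and every initial configuration on $\T_L$,
\begin{equation}\label{decay}
\big(\E\,n(t)^2\big)^{1/2}\le C\,\frac{L^2}t\,e^{-ct/L^2}\qquad\text{for all }t>0 .
\end{equation}
Furthermore, the extinction time $T_{\mathrm{ext}}:=\inf\{t:n(t)=0\}$ satisfies $\E\,T_{\mathrm{ext}}\le CL^2$.
\end{theorem}

We add a small multiple of $\E W$ to the entropy and show that the sum dissipates $I+\E\cS$. By Lemma \ref{entbounds}, this dissipation is strong enough to erase the initial data. The regularisation is removed at the end.

\begin{proof}
Consider first the regularised process with a smooth initial law, on an interval $[0,T]$ with $T\ge1$. We write $o(1)$ for quantities which tend to zero as $a\to0$, uniformly on $[0,T]$, when the initial law and $T$ are fixed.

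Testing \eqref{fp} with $W$ and using \eqref{Wprop}, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\E W\le\E[V^a\cdot\nabla W]+C(I\,\E\cS)^{1/2}+C\cR .
\]
We have $V^a\to V$ in $L^{3/2}$ and $\nabla W\in L^3$. So \eqref{sup} allows us to replace $V^a$ by $V$ at the cost of $o(1)$. Proposition \ref{pairs} and Young's inequality then give
\begin{equation}\label{dW}
\frac{\mathrm d}{\mathrm dt}\E W\le-c\,\E\cS+C(I+\E n+\cR)+o(1).
\end{equation}

Choose $\varepsilon\in(0,1)$ with $\varepsilon C\le\min\{\nu/2,1\}$, where $C$ is the constant in \eqref{dW}, and define
\[
\Phi(t):=H+\E n\log t+\E n+\varepsilon\,\E W .
\]
We combine Lemma \ref{prod} with \eqref{dW} and $\frac{\mathrm d}{\mathrm dt}\E n=-2\cR$. The term $\E n/t$ is absorbed by Young's inequality, because $n^2\le C\cS$. We find $c_1>0$ such that
\begin{equation}\label{dPhi}
\dot\Phi\le-c_1(I+\E\cS)+\frac C{t^2}+o(1).
\end{equation}

Let $t\le1$ and $\alpha\in(0,1)$, and choose $\ell$ with $1/\ell\in\mathbb N$ and $\alpha t/4\le\ell^2\le\alpha t$. By \eqref{ent}, $W\le n$ and $n^2\le C\cS$,
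\[
\Phi\le C\alpha t\,(I+\E\cS)+\Big(C+\log\frac4\alpha\Big)\E n\le C\alpha t\,(I+\E\cS)+\frac{C_\alpha}t .
\]
Fix $\alpha$ so that $2C\alpha\le c_1$, with the last value of $C$. Then \eqref{dPhi} gives $\frac{\mathrm d}{\mathrm dt}(t^2\Phi)\le C+o(1)$ on $(0,1]$. The initial law is smooth, so $t^2\Phi(t)\to0$ as $t\to0$. Therefore
\[
\Phi(t)\le\frac Ct+o(1)\qquad\text{for each }t\in(0,1],
\]
with $C$ independent of the initial law. On the other hand, $\Phi(T)\ge-2/T$ by \eqref{ent}. Integrating \eqref{dPhi} from $t$ to $T$, and letting $a\to0$ by means of Lemma \ref{approx}, we conclude that the original process satisfies
\begin{equation}\label{int}
\int_t^T\E\,n(s)^2\dd s\le\frac Ct\qquad\text{for }0<t\le1\le T .
\end{equation}

By approximation in total variation, \eqref{int} holds for every absolutely continuous initial law with a bounded number of dislocations. Now start from a fixed configuration. On the event that no collision occurs before a time $t_0<t/2$, the law at time $t_0$ is absolutely continuous, and the probability of this event tends to one as $t_0\to0$. The Markov property therefore extends \eqref{int} to every initial configuration, with $2C$ in place of $C$.

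Since $n$ is non-increasing, \eqref{int} implies $\E\,n(t)^2\le C/t^2$ for $t\le1$. Letting $T\to\infty$, it also implies
\[
\E\,T_{\mathrm{ext}}\le1+\frac14\int_1^\infty\E\,n(s)^2\dd s\le C_0 ,
\]
uniformly in the initial configuration. The Markov property then gives $\P(T_{\mathrm{ext}}>2C_0k)\le2^{-k}$ for $k\in\mathbb N$, and $\E\,n(t)^2\le C\,\P(T_{\mathrm{ext}}>t-1)$ for $t\ge1$. This proves \eqref{decay}.
\end{proof}

\begin{remark}
The theorem needs no bound on the initial energy and no mixing of the two signs. By averaging, it applies to any random neutral initial data, and in particular to independent uniform positions at any density.
\end{remark}

\section{Comparison of the bound with explicit cases}\label{examples}

We now check that the rate in Theorem \ref{main} is optimal, and that the noise is needed.

\subsection{Independent initial positions}

\begin{proposition}\label{sharp}
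Start from $m\ge1$ dislocations of each sign, placed independently and uniformly on $\T_L$. Then $\E\,n(t)\ge2m/3$ for $t<L^2/(50m)$. Consequently, for $t\le L^2/100$, the supremum of $\E\,n(t)$ over initial configurations is at least $L^2/(300t)$.
\end{proposition}

\begin{proof}
Take $L=1$. Initially $F_m=(m!)^2$ and the other densities vanish. By \eqref{sup}, the regularised process satisfies $\|F_{m-k}(t)\|_\infty\le(m!)^2(2t)^k/k!$. For $k\ge m/2$ and $t<1/(50m)$, the probability that exactly $k$ pairs have been removed is therefore at most
\[
\frac{(2m^2t)^k}{k!}\le(4emt)^k\le4^{-k}.
\]
So $n^a(t)>m$ with probability at least $2/3$. The first claim follows from Lemma \ref{approx} and the monotonicity of $n$. For the second, take $m=\lfloor1/(100t)\rfloor\ge1/(200t)$.
\end{proof}

\subsection{A chequerboard at zero temperature}
Place dislocations of alternating sign on a $2k\times2k$ square grid in $\T_L$. This configuration is invariant under point reflection in any of its sites, and $K$ is odd, so every force vanishes. For $\nu=0$ it is an equilibrium with $4k^2$ dislocations, for any $k$. Hence no bound like \eqref{decay} holds for all initial data at zero temperature.

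\section{Concluding comments}\label{concl}

\subsection{On lower bounds and other settings}
In Proposition \ref{sharp} the initial density depends on $t$. We have not proved a lower bound of order $1/t$ at all times for one fixed initial density, although this is expected for independent positions. No lower bound can hold for all data, since a gas of very tight opposite pairs vanishes almost at once. We have also not treated random data at zero temperature, or domains with a free boundary, where the absorption of single dislocations would add a term to Lemma \ref{prod}.

\subsection{Summary}
At any positive temperature, the logarithmic interaction rules out the slow decay caused by segregation, and the largest expected density at time $t$ is of order exactly $1/t$ until the size of the torus is felt. This is the many-body form of the relation between collision time and squared distance found in \cite{HM}.

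\appendix
\section{Construction and approximation of the dynamics}\label{app}

\begin{proof}[Proof of Lemma \ref{approx}]
Let $\tau_\delta$ be the first time at which two dislocations are within distance $\delta$. Equation \eqref{sde} has a unique strong solution up to $\tau:=\lim_{\delta\to0}\tau_\delta$.

Suppose first that the initial positions are independent and uniform. Until $\tau_a$ the solution agrees with the regularised process. By \eqref{sup}, its law on $\{t<\tau\}$ therefore has a density bounded uniformly in $t$. Since $V\in L^{3/2}$, we get $\E\int_0^{\tau\wedge T}|V|\dd t<\infty$, so the positions converge as $t\to\tau$ on $\{\tau<\infty\}$.

Let $Z$ be the set of positions at which at least two pairs of indices coincide. It is a finite union of subtori of codimension four, so its $2\delta$-neighbourhood $Z_{2\delta}$ has volume $O(\delta^4)$. Apply It\^o's formula to a cut-off function supported in $Z_{2\delta}$ and equal to one on $Z_\delta$. The probability of entering $Z_\delta$ before $\tau\wedge T$ is then at most
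\[
C_{n,T}\Big(\delta^4+\int_{Z_{2\delta}}\big(\delta^{-2}+\delta^{-1}|V|\big)\Big)=O(\delta^{1/3}).
\]
Thus exactly one pair collides at time $\tau$.

Suppose that this pair has equal signs, and let $r$ be its separation. Then $\log r$ is a continuous local martingale plus a drift of rate $1/(\pi r^2)+O(1/r)$ near $\tau$, which is bounded below. The local martingale would have to tend to $-\infty$, which has probability zero. So the colliding pair has opposite signs.

For a fixed initial configuration, the law at a time $t_0>0$ is absolutely continuous on $\{t_0<\tau\}$. The same conclusions follow from the Markov property, on letting $t_0\to0$. Removing the pair and restarting defines the process for all times.

We now prove convergence, allowing the initial configuration of the regularised process to converge to that of \eqref{sde}. By the strong Markov property and induction on $n$, it suffices to show that the first removal time, and the configuration just after it, converge in law on bounded time intervals. Drive both processes by the same Brownian motions. For fixed $\delta$, the paths converge uniformly on $[0,\tau_\delta\wedge T]$ as $a\to0$, and no removal occurs there for small $a$.

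It remains to consider the regularised process started with an opposite pair at distance at most $2\delta$, and with all other distances at least $\delta_0$. We claim that, as $a,\delta\to0$, with probability tending to one this pair is removed within a time $o(1)$, while the other dislocations move by $o(1)$.

As long as the other distances exceed $\delta_0/2$, all forces are bounded except the planar part of the interaction within the pair. By Girsanov's theorem, the bounded forces may be ignored over a time $o(1)$. The centre of the pair and the other dislocations are then Brownian motions, and the separation vector $Y$ has a radial inward drift. Outside $B_a(0)$, the length $|Y|$ is a multiple of a Bessel process of dimension $2-1/(2\pi\nu)<2$. By scaling, $Y$ reaches $B_a(0)$ in a time which is $O(\delta^2)$ in probability. After rescaling space by $a$ and time by $a^2$, neither the dynamics of $Y$ nor the removal rate depends on $a$. Since $Y$ is recurrent, the pair is removed after a further time which is $O(a^2)$ in probability. Meanwhile $|Y|$ stays $o(1)$, because its drift points inward. This proves the claim.

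The removal times therefore converge jointly in law. Hence $n^a(t)\to n(t)$ in law at every $t$ which is almost surely not a collision time, and this excludes at most countably many $t$.
\end{proof}

\end{document}
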